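\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Atop}{A_{\mathrm{top}}}
\newcommand{\rHH}{\overline{HH}}
\newcommand{\rHC}{\overline{HC}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Homology of centrally extended preprojective algebras]{A short computation of the Hochschild and cyclic homology of centrally extended preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Etingof and Rains \cite{ER} attached to an ADE quiver and a regular weight $\mu$ a finite dimensional algebra $A$, which extends the preprojective algebra by a central element $z$. For generic $\mu$ and for $\mu=\rho$, its center $Z$ and its trace space $A/[A,A]$ were determined by Etingof, Latour and Rains \cite{ELR}. Eu \cite{Eu} then found all of its Hochschild homology, Hochschild cohomology and cyclic homology.

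Eu's proof goes through the list of Dynkin diagrams twice. The Hochschild groups rest on the formula of \cite{ELR} for the Hilbert series of $A/[A,A]$, which is proved there by hand in types $A$ and $D$ and by computer in type $E$. The cyclic homology requires the Euler characteristic formula of \cite{EG} and an identity of infinite products, which is checked in each type. The equality
\[
Z\cap\mu^{-1}[A,A]=zZ
\]
comes out at the end, as a corollary.

Our aim is to give a short proof of Eu's theorems by reversing this order. The equality above follows in a few lines from the fact that derivations preserve commutators (Theorem \ref{key}). It forces the Jordan blocks of $z$ on $A/[A,A]$ to have average size half the Coxeter number, and so gives the dimension of this space. One dimension count then yields $HH^1(A)$, and the remaining groups follow by duality and Connes' exact sequence (Theorems \ref{HH} and \ref{HC}). The Hilbert series are needed for none of this and are found afterwards (Theorem \ref{series}). There is no case distinction, computer calculation or infinite product, and the proof applies to every regular weight. As in \cite{Eu}, we start from the theorem of \cite{ER} that $A$ is Frobenius with a known Hilbert series. We assume no result of \cite{Eu}, \cite{ELR} or \cite{EG}.

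The closest recent work is that of Karmazyn and Pan \cite{KP}. They describe the trace space of the deformed preprojective algebra by gradients of Weyl group invariants, and so recover the formula of \cite{ELR} without case analysis. The description in Theorem \ref{series} is the restriction of theirs to a line. Their proof lifts vector fields to the simultaneous resolution of a Kleinian singularity and then to the endomorphism algebra of a tilting bundle; here Corollary \ref{dim} takes the place of this geometry. The treatment of the Batalin--Vilkovisky structure in \cite{ES} takes Eu's theorem as an input.

To our knowledge, the proofs of Theorem \ref{key} and Corollary \ref{dim} are new. The other steps adapt known arguments. The resolution and the use of its self-duality are due to \cite{Eu}. We shorten the verification by using the potential of \cite{CKV} and the self-dual complex of a potential \cite{Bo,Gi}; compare \cite{HI}. The count of derivations and the comparison with a deformed algebra come from \cite{ELR}. Dualities are combined with Connes' sequence in a similar way in \cite{EE}.

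Section 2 fixes the notation and proves two known facts about traces. Section 3 contains the main theorems and their proofs. In Section 4 we recover Eu's universal deformation of $A$.

\section{Preliminaries}

\subsection{Quivers, roots and weights}
Fix an ADE quiver $Q$ with $r$ vertices. Its double $\bar Q$ has an extra arrow $a^*:j\to i$ for each arrow $a:i\to j$ of $Q$. Let $C$ be the adjacency matrix of $\bar Q$ and $P=\CC\bar Q$ its path algebra, with vertex idempotents $e_i$. We compose so that $a=e_iae_j$ for $a:i\to j$. Put
\[
R=\bigoplus_i\CC e_i,\qquad \omega=\sum_{a\in Q}[a,a^*].
\]
The \emph{preprojective algebra} is $\Pi_Q=P/(\omega)$.

We regard elements $\phi=\sum\phi_ie_i$ of $R$ as weights, the $e_i$ being the fundamental weights, so that $\rho=1$. Roots $\alpha=(\alpha_i)$ are written in the basis of simple roots, and $\phi\cdot\alpha=\sum\phi_i\alpha_i$. A weight $\mu$ is \emph{regular} if $\mu\cdot\alpha\ne0$ for every root $\alpha$; it is then invertible in $R$. Let $h$ be the Coxeter number and $m_1,\dots,m_r$ the exponents. The number of positive roots is $N=rh/2=\sum m_k$ \cite[Chapter 3]{Hu}.

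\subsection{The algebra $A$ and its Hilbert series}
For the rest of the paper $\mu$ is any regular weight, $z$ is a central variable, and
\[
A=P[z]/(\omega-\mu z).
\]
Arrows have degree $1$ and $z$ has degree $2$. We write $Z$ for the center of $A$, and
\[
T=A/[A,A],\qquad A^R=\bigoplus_ie_iAe_i.
\]

For a graded space $M=\bigoplus M(d)$, let $M_+$ be its part of positive degree and $h_M(t)=\sum\dim M(d)\,t^d$ its Hilbert series. The shift $M[k]$ raises degrees by $k$, and the dual is graded by $M^*(d)=M(-d)^*$. Let $H_A(t)$ be the matrix with entries $h_{e_iAe_j}(t)$.

\begin{theorem}[{\cite[Theorem 3.2]{ER}}]
The algebra $A$ is finite dimensional and Frobenius, and
\[
(1-Ct+t^2)H_A(t)=1+t^2+\dots+t^{2h-2}.
\]
\end{theorem}

We use this formula in two ways. Its leading term shows that the top degree part $\Atop$ of $A$ lies in degree $2h-4$ and is the sum of the $r$ lines $e_i\Atop e_i$. Its value at $t=1$ is
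\begin{equation}\label{cartan}
(2-C)H_A(1)=h\cdot\mathrm{Id}.
\end{equation}

\subsection{The trace form and the trace space}
The following is proved in \cite{ELR} for generic $\mu$ and for $\mu=\rho$.

\begin{proposition}
There is a linear form $\Tr$ on $A$, vanishing in degrees below $2h-4$, such that $\Tr(xy)$ is symmetric and nondegenerate.
\end{proposition}

\begin{proof}
As $A$ is Frobenius, its left socle has dimension $\dim A/A_+=r$, so it equals $\Atop$. Take a linear form $f$ that vanishes in lower degrees and is nonzero on each line $e_i\Atop e_i$. These lines are the minimal left ideals, so $f(xy)$ is nondegenerate. The Nakayama automorphism $\nu$, defined by $f(xy)=f(y\nu(x))$, is graded and fixes $R$ and $z$. It therefore multiplies each arrow $a$ by a scalar $\kappa_a$, and it fixes $\omega=\mu z$. The relations of degree $2$ only eliminate the elements $ze_i$, so the paths of length two are linearly independent in $A$. Hence $\kappa_a\kappa_{a^*}=1$. Since $Q$ is a tree, it follows that $\nu(x)=\phi x\phi^{-1}$ for some invertible $\phi\in R$. Put $\Tr(x)=f(x\phi^{-1})$.
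\end{proof}

Write $M^\dagger=M^*[2h-4]$. The trace form identifies $A^\dagger$ with $A$ as a graded bimodule, and $M^\dagger$ with $A/M^\perp$ for a graded subspace $M\subset A$. From $\Tr(c[x,y])=\Tr([c,x]y)$ we get $[A,A]^\perp=Z$. Also $A_+^\perp=\Atop$. Thus, with the notation
\[
Y=Z\cap\mu^{-1}[A,A],
\]
we have
\begin{equation}\label{perp}
T^\dagger=Z,\qquad (T_+)^\dagger=Z/\Atop,\qquad Y^\perp=[A,A]+\mu Z.
\end{equation}

The next statement is deduced in \cite{ELR} from a result of \cite{MOV}. We include a proof by a standard computation in a skew group algebra.

\begin{proposition}\label{span}
We have $T_+=zT$. So every homogeneous element of $T$ is the class of some $z^j\phi$ with $\phi\in R$.
\end{proposition}

\begin{proof}
We must show that $T/zT=\Pi_Q/[\Pi_Q,\Pi_Q]$ vanishes in positive degrees. Let $\tilde Q$ be the extended Dynkin quiver, with extending vertex $0$, and let $G\subset SL_2(\CC)$ be the corresponding finite group. Put $S=\CC[x,y]\rtimes G$ and $f_0=|G|^{-1}\sum_g g$. The McKay correspondence \cite[Section 3]{CBH} provides an idempotent $f\in\CC G$ with $SfS=S$, and a graded isomorphism $\Pi_{\tilde Q}\cong fSf$ taking $e_0$ to $f_0$. Hence $\Pi_Q=\Pi_{\tilde Q}/(e_0)\cong f(S/Sf_0S)f$. By Morita invariance of the trace space, it suffices to prove $S_+\subset[S,S]+Sf_0S$.

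For a linear form $v$ and a polynomial $q$ we have $[v,qg]=(v-g(v))qg$, and $1-g$ is invertible on linear forms if $g\neq1$. So for $p\in\CC[x,y]_+$ all $pg$ with $g\ne1$ lie in $[S,S]$. Finally, $p=|G|\,pf_0-\sum_{g\ne1}pg$.
\end{proof}

\section{Hochschild and cyclic homology of $A$}

\subsection{A self-dual periodic resolution}
Add to $\bar Q$ a loop $z_i$ at each vertex, put $z=\sum z_i$, and let $V$ be the span of all arrows of the enlarged quiver. Consider the potential $\Phi=z\omega-\frac12\mu z^2$, of degree $4$. Its cyclic derivative $\partial_x\Phi$ is obtained by rotating each occurrence of the arrow $x$ to the front and deleting it. We find
\[
\partial_{z_i}\Phi=e_i(\omega-\mu z),\qquad \partial_a\Phi=[a^*,z],\qquad \partial_{a^*}\Phi=[z,a]\qquad(a\in Q),
\]
and these are the defining relations of $A$.

Let $A^e=A\otimes_\CC A^{\mathrm{op}}$, and let $M^\vee=\Hom_{A^e}(M,A^e)$ be the dual of a bimodule $M$. It exchanges $Ae_i\otimes e_jA$ and $Ae_j\otimes e_iA$. Set
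\[
X_0=A\otimes_RA,\quad X_1=A\otimes_RV\otimes_RA,\quad X_2=X_1^\vee[4],\quad X_3=X_0^\vee[4]\cong X_0[4].
\]
Let $\{b_k\}$ and $\{b^k\}$ be homogeneous bases of $A$, dual under the trace form.

\begin{theorem}\label{res}
There is an exact sequence of graded bimodules
\[
0\to A[2h]\xrightarrow{\iota}X_3\xrightarrow{d_3}X_2\xrightarrow{d_2}X_1\xrightarrow{d_1}X_0\to A\to0
\]
with $d_2=d_2^\vee$, $d_3=d_1^\vee$ and $\iota(1)=\sum b_k\otimes b^k$. Splicing its shifts gives a projective resolution $X_\bullet$ of $A$ with $X_{n+4}=X_n[2h]$.
\end{theorem}

\begin{proof}
The bimodule $X_1$ has a generator $g_x=1\otimes x\otimes1$ for each arrow $x$. The dual generator $g_x^\vee\in X_2$ has the same endpoints and degree as the relation $\partial_x\Phi$. So the exact sequence attached to any presentation of an algebra (see \cite[Section 2]{CQ}) reads
\[
X_2\xrightarrow{d_2}X_1\xrightarrow{d_1}X_0\to A\to0,
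\]
where $d_1(g_x)=x\otimes1-1\otimes x$ and $d_2(g_x^\vee)=\sum ug_yv$. The sum runs, with coefficients, over all factorizations $uyv$ of monomials of $\partial_x\Phi$ in which $y$ is an arrow. The terms of $d_2$ thus correspond to ordered pairs of positions in the cyclic words $xuyv$ of $\Phi$. Dualizing turns the term $g_x^\vee\mapsto ug_yv$ into $g_y^\vee\mapsto vg_xu$, and so does exchanging the two positions. Hence $d_2^\vee=d_2$.

Since $A^e$ is self-injective, the functor $(-)^\vee$ is exact. So the sequence
\[
0\to A^\vee[4]\to X_3\xrightarrow{d_1^\vee} X_2\xrightarrow{d_2}X_1
\]
is exact too. Identify $p\otimes q\in A\otimes A$ with the operator $x\mapsto p\Tr(qx)$. Then $A^\vee\subset A\otimes A$ consists of the left $A$-linear operators, and right multiplication by $c$ is the tensor $\sum b_kc\otimes b^k=\sum b_k\otimes cb^k$. Therefore $A^\vee\cong A[2h-4]$, with the symmetric tensor $\sum b_k\otimes b^k$ as generator.
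\end{proof}

\subsection{Derivations and the intersection $Z\cap\mu^{-1}[A,A]$}
Let $U$ be the space of families $u=(u_a)_{a\in\bar Q}$ with $u_a\in e_iAe_j$ for $a:i\to j$, and define
\[
\delta:U\to A^R,\qquad\delta(u)=\sum_{a\in Q}\bigl([u_a,a^*]+[a,u_{a^*}]\bigr).
\]
By the identity $[xy,w]=[x,yw]+[y,wx]$, the space $[A,A]$ is spanned by the elements $[e_i,w]$ and $[a,w]$ with $a\in\bar Q$, $w\in A$. The projection $x\mapsto\sum e_ixe_i$ onto $A^R$ is the identity modulo $[A,A]$. It kills $[e_i,w]$, and for $a:i\to j$ it sends $[a,w]$ to $[a,e_jwe_i]$. Hence
\begin{equation}\label{delta}
\operatorname{im}\delta=A^R\cap[A,A],\qquad\operatorname{coker}\delta=T.
\end{equation}

The relations of $A$ show that $R\mapsto0$, $a\mapsto u_a$, $z\mapsto y$ defines a derivation of $A$ if and only if $y\in Z$ and $\delta(u)=\mu y$. Consequently
\begin{equation}\label{Y}
Y=\{D(z): D\text{ is a derivation of }A\text{ with }D(R)=0\}.
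\end{equation}

Let $K$ be the kernel of multiplication by $z$ on $T$. Under the perfect pairing between $Z$ and $T$, the subspaces $zZ$ and $K$ are each other's annihilators.

\begin{theorem}\label{key}
We have $Z\cap\mu^{-1}[A,A]=zZ$, and the image of $\mu Z$ in $T$ is $K$.
\end{theorem}

\begin{proof}
For $c\in Z$ we have $\mu zc=\omega c=\sum_{a\in Q}[a,a^*c]$. So $zZ\subset Y$.

Conversely, let $y\in Y$, and write $y=D(z)$ as in \eqref{Y}. By Proposition \ref{span}, the space $K$ is spanned by classes of elements $z^j\phi$ with $\phi\in R$ and $z^{j+1}\phi\in[A,A]$. Since $D$ preserves $[A,A]$,
\[
(j+1)\,yz^j\phi=D(z^{j+1}\phi)\in[A,A].
\]
Thus $\Tr(yz^j\phi)=0$. So $y$ annihilates $K$, that is, $y\in zZ$.

The second assertion follows from the first by taking annihilators in $T$ and using \eqref{perp}.
\end{proof}

\begin{corollary}\label{dim}
$\dim Z=\dim T=rh/2$.
\end{corollary}

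\begin{proof}
By Proposition \ref{span}, the graded $\CC[z]$-module $T$ is a sum of $r$ Jordan blocks generated in degree $0$. If their sizes are $n_1,\dots,n_r$, then $K$ has a basis in degrees $2n_k-2$. Theorem \ref{key} says that multiplication by $\mu$ is a graded isomorphism $Z/zZ\to K$. But $Z/zZ=K^\dagger$. So the multiset of degrees $2n_k-2$ is invariant under $d\mapsto2h-4-d$. Equivalently, the multiset of the $n_k$ is invariant under $n\mapsto h-n$. Hence $\sum n_k=rh/2$.
\end{proof}

\begin{corollary}\label{HH1}
The map $D\mapsto D(z)$ gives an isomorphism $HH^1(A)\cong Y[-2]$.
\end{corollary}

\begin{proof}
The space $HH^1(A)$ consists of the derivations that kill $R$, modulo the inner derivations by elements of $A^R$. By \eqref{Y} our map is onto. The derivations that kill both $R$ and $z$ form the space $\ker\delta$, of dimension $\dim U-\dim A^R+\dim T$ by \eqref{delta}. The inner ones form a subspace of dimension $\dim A^R-\dim Z$. The kernel of our map therefore has dimension
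\[
\dim T+\dim Z-(2\dim A^R-\dim U)=rh-\operatorname{tr}\bigl((2-C)H_A(1)\bigr),
\]
which is $0$ by \eqref{cartan}.
\end{proof}

\subsection{Hochschild cohomology and homology}

\begin{theorem}\label{HH}
We have $HH^0(A)=Z$ and $HH_0(A)=A/[A,A]$. For $n\ge0$ there are isomorphisms of graded spaces
\begin{align*}
HH^{4n+1}(A)&\cong\bigl(Z\cap\mu^{-1}[A,A]\bigr)[-2nh-2],\\
HH^{4n+2}(A)&\cong\bigl(A/([A,A]+\mu Z)\bigr)[-2nh-2],\\
HH^{4n+3}(A)&\cong\bigl(A_+/[A,A]\bigr)[-2nh-4],\\
HH^{4n+4}(A)&\cong\bigl(Z/\Atop\bigr)[-2(n+1)h],
\end{align*}
and
\begin{align*}
HH_{4n+1}(A)&\cong\bigl(A/([A,A]+\mu Z)\bigr)[2nh+2],\\
HH_{4n+2}(A)&\cong\bigl(Z\cap\mu^{-1}[A,A]\bigr)[2nh+2],\\
HH_{4n+3}(A)&\cong\bigl(Z/\Atop\bigr)[2nh+4],\\
HH_{4n+4}(A)&\cong\bigl(A_+/[A,A]\bigr)[2(n+1)h].
\end{align*}
\end{theorem}

\begin{proof}
The formulas for $HH^0$ and $HH_0$ hold for any algebra. Since $A\cong A^\dagger$, we have $\Hom_{A^e}(X_\bullet,A)\cong(A\otimes_{A^e}X_\bullet)^\dagger$, and so $HH^i(A)\cong HH_i(A)^\dagger$. By \eqref{perp}, the two lists are therefore equivalent. By periodicity it remains to find $HH_1,\dots,HH_4$.

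First, Corollary \ref{HH1} gives $HH_1(A)\cong(Y[-2])^\dagger=(A/Y^\perp)[2]$.

Next, $A\otimes_{A^e}M^\vee=\Hom_{A^e}(M,A)$ for finitely generated projective $M$. By Theorem \ref{res}, this identifies the terms $3,2,1$ of the complex $A\otimes_{A^e}X_\bullet$, and the maps between them, with the terms $0,1,2$ of $\Hom_{A^e}(X_\bullet,A)[4]$. Hence $HH_2(A)\cong HH^1(A)[4]\cong Y[2]$, and the space of $3$-cycles is $Z[4]$.

The $4$-chains modulo boundaries form $T[2h]$. So $HH_4(A)$ and $HH_3(A)$ are the kernel and the cokernel of the map induced by $\iota$,
\[
\tau:T[2h]\to Z[4],\qquad\tau(x)=\sum_kb^kxb_k.
\]
For degree reasons, $\tau$ kills $T_+$ and maps $T(0)=R$ to $\Atop$. The number $\Tr(e_i\tau(e_j))=\sum_k\Tr(b^ke_jb_ke_i)$ is the trace of the projection $x\mapsto e_jxe_i$, so it equals $\dim e_jAe_i$. These numbers form an invertible matrix by \eqref{cartan}. Thus $\tau$ has kernel $T_+$ and image $\Atop$.
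\end{proof}

\subsection{Cyclic homology}
The reduced groups are $\rHH_i(A)=HH_i(A)/HH_i(R)$ and $\rHC_i(A)=HC_i(A)/HC_i(R)$. Here $\rHH_0(A)=T_+$, and $\rHH_i(A)=HH_i(A)$ for $i>0$. For a nonnegatively graded algebra in characteristic zero, Connes' sequence breaks up into graded exact sequences
\begin{equation}\label{connes}
0\to\rHC_{i-1}(A)\to\rHH_i(A)\to\rHC_i(A)\to0,
\end{equation}
with $\rHC_{-1}(A)=0$ \cite[Theorem 4.1.13]{Lo}. In particular, $\rHC_i(A)$ is the image of the Connes differential $HH_i(A)\to HH_{i+1}(A)$, which is the definition used in \cite{Eu}.

\begin{theorem}\label{HC}
The groups $\rHC_i(A)$ vanish for odd $i$. For $n\ge0$,
\[
\rHC_{4n}(A)\cong\bigl(A_+/[A,A]\bigr)[2nh],\qquad
\rHC_{4n+2}(A)\cong\bigl(Z/\Atop\bigr)[2nh+4].
\]
\end{theorem}

\begin{proof}
By Theorem \ref{key}, $A/([A,A]+\mu Z)=T/K$. This space has the same dimension as $zT=T_+$. The spaces $Y$ and $Z/\Atop$ are dual to these two. So by Theorem \ref{HH}, all $\rHH_i(A)$ with $i\ge0$ have the same dimension. Induction on $i$ in \eqref{connes} now gives $\rHC_i(A)\cong\rHH_i(A)$ for even $i$, and $\rHC_i(A)=0$ for odd $i$.
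\end{proof}

\subsection{The Hilbert series of the homology groups}
It remains to identify the sizes of the Jordan blocks of $z$ on $T$. Let $F_1,\dots,F_r$ be basic invariants of the Weyl group acting on $R$, with $\deg F_k=m_k+1$. Their gradients with respect to an invariant inner product are equivariant polynomial maps $\nabla F_k:R\to R$ of degree $m_k$. By equivariance, they map each reflection hyperplane to itself. The Jacobian of the $F_k$ is a nonzero multiple of the product of the positive roots \cite[Section 3.13]{Hu}. As $\mu$ is regular, the vectors $\phi^{(k)}=\nabla F_k(\mu)$ therefore form a basis of $R$.

\begin{theorem}\label{series}
The $\CC[z]$-module $T$ is the direct sum of Jordan blocks of sizes $m_k$, generated by the $\phi^{(k)}$. Consequently
\begin{align*}
h_{A/[A,A]}(t)&=\sum_{k=1}^r\frac{1-t^{2m_k}}{1-t^2},&
h_{A/([A,A]+\mu Z)}(t)&=\sum_{k=1}^r\frac{1-t^{2m_k-2}}{1-t^2},\\
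h_Z(t)&=\sum_{k=1}^r\frac{t^{2m_k-2}-t^{2h-2}}{1-t^2},&
h_{Z\cap\mu^{-1}[A,A]}(t)&=\sum_{k=1}^r\frac{t^{2m_k}-t^{2h-2}}{1-t^2}.
\end{align*}
The series of $A_+/[A,A]$ and $Z/\Atop$ are $h_{A/[A,A]}(t)-r$ and $h_Z(t)-rt^{2h-4}$.
\end{theorem}

\begin{proof}
The $\phi^{(k)}$ generate $T$, and $\dim T=N=\sum m_k$. So for the first assertion it suffices to show that $z^{m_k}\phi^{(k)}=0$ in $T$.

No two positive roots are proportional, so we can choose $\lambda\in R$ such that the $N$ numbers $z_\alpha=-(\lambda\cdot\alpha)/(\mu\cdot\alpha)$, $\alpha>0$, are distinct. If $\alpha$ is a positive root and $\phi\cdot\alpha=0$, then $P/(\omega-\phi)$ has a module with dimension vector $\alpha$ \cite[Theorem 4.3]{CBH}. Take $\phi=\lambda+z_\alpha\mu$, let $z$ act by $z_\alpha$, and let $\chi_\alpha:P[z]\to\CC$ be the character of this module. The $\chi_\alpha$ are linearly independent, being eigenvectors of $z$ with distinct eigenvalues. They vanish on
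\[
J_\lambda=\bigl[P[z],P[z]\bigr]+(\omega-\mu z-\lambda),
\]
which therefore has codimension at least $N$ in $P[z]$.

The span $\gr J_\lambda$ of the leading homogeneous parts of elements of $J_\lambda$ has the same codimension as $J_\lambda$. It contains $J_0$, whose codimension is $\dim T=N$. Hence $\gr J_\lambda=J_0$, and $J_\lambda$ is the common kernel of the $\chi_\alpha$.

The value of $\chi_\alpha$ on $\nabla F_k(\lambda+z\mu)\in R[z]$ is $\nabla F_k(\lambda+z_\alpha\mu)\cdot\alpha$. This is zero, because $\lambda+z_\alpha\mu$ lies on the reflection hyperplane of $\alpha$. So $\nabla F_k(\lambda+z\mu)\in J_\lambda$, and its leading part $z^{m_k}\phi^{(k)}$ lies in $J_0$, as required.

This gives the series of $T$ and of $T/K=A/([A,A]+\mu Z)$. Those of $Z$ and $Y$ follow from \eqref{perp} and the symmetry $m\mapsto h-m$ of the block sizes.
\end{proof}

\section{The universal deformation}
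\setcounter{equation}{0}

As in \cite{Eu}, we call a flat deformation of $A$ over $\CC[[t_1,\dots,t_s]]$ \emph{universal} if the induced map $\CC^s\to HH^2(A)$ is an isomorphism. Let $w_1,\dots,w_s\in R[z]$ represent a basis of $A/([A,A]+\mu Z)$. For example, one may take the elements $z^j\phi^{(k)}$ with $0\le j\le m_k-2$.

\begin{theorem}
The quotient $A'$ of $P[z][[t_1,\dots,t_s]]$ by the closed ideal generated by $\omega-\mu z-\sum t_lw_l$ is a flat, universal deformation of $A$.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.2(i)]{ER}, the algebra
\[
\mathcal A=P[z,\lambda_1,\dots,\lambda_r]\Big/\Bigl(\omega-\mu z-\sum\lambda_ie_i\Bigr)
\]
is free over $\CC[\lambda_1,\dots,\lambda_r]$, so the $\lambda_i$ form a regular sequence in it. Write $w_l=\sum_iw_{li}(z)e_i$. Then $A'$ is the quotient of $\mathcal A[[t]]$ by the central elements $\lambda_i-\sum_lt_lw_{li}(z)$. If a $\CC[[t]]$-linear endomorphism $\ell$ of $M[[t]]$ reduces modulo $(t)$ to an injection $\ell_0$, and $M=\ell_0M\oplus M'$, then $M[[t]]=\ell(M[[t]])\oplus M'[[t]]$. Applying this $r$ times gives $A'\cong A[[t]]$ as a $\CC[[t]]$-module.

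Let $w$ be a linear combination of the $w_l$. The class of the first order deformation in the direction $w$ is represented by the cocycle $X_2\to A$ that records the first order values of the relations. It sends $g_{z_i}^\vee$ to $e_iw$, and $g_a^\vee$ to $0$ for $a\in\bar Q$. Suppose that it is the coboundary of the cochain $g_a\mapsto u_a$, $g_{z_i}\mapsto e_iy$, where $u\in U$ and $y\in A^R$. Then $y\in Z$ and $w=\delta(u)-\mu y\in[A,A]+\mu Z$, so $w=0$. Thus $\CC^s\to HH^2(A)$ is injective. It is bijective because $\dim HH^2(A)=s$ by Theorem \ref{HH}.
\end{proof}

\end{document}
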